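\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\PiTwo}{\boldsymbol{\Pi}^0_2}

\begin{document}

\title{A direct construction of Polish groupoid topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
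\maketitle

\begin{abstract}
Chen has shown that a standard Borel groupoid with a uniformly Borel, overt, right-invariant quasi-Polish topology on its source fibers is Borel equivalent to an open Polish groupoid, and hence to a Polish group action.
We give a short proof that produces the Polish topology in one step: it is generated by the fiberwise open members of a countable Boolean algebra of Borel sets, restricted to a comeager set of objects.
The construction uses only classical descriptive set theory, and the fibers need only be $T_0$ Baire spaces.
Chen's realization theorem for uniformly componentwise quasi-Polish groupoids, on which the original proof rests, follows from the same construction by taking a quotient.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is the passage from Borel to topological structure in the descriptive set theory of groups and groupoids.
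Actions of \defn{Polish groups}, the separable completely metrizable topological groups, are the standard setting for classification problems; see \cite{BK}, \cite{Gao}.
The Becker--Kechris theorem makes every Borel action of such a group continuous for a suitable Polish topology.
Ramsay \cite{Ram90} and Lupini \cite{Lup} carried much of this theory over to Polish groupoids.
Chen \cite{Che25} then showed that a global topology need not be assumed at all: up to Borel equivalence, one can be recovered from a Borel family of topologies on the fibers of the source map.
Our purpose is to give a simpler proof of this result.

\subsection{Fiberwise Baire groupoids}

A \defn{groupoid} $(X,G)$ has objects $X$, morphisms $G$, source and target maps $\sigma,\tau : G \to X$, and identities $\iota(x) = 1_x$; the product $gh$ is defined when $\sigma(g) = \tau(h)$.
We write $G_x := \sigma^{-1}(x)$, and $G|Y := \sigma^{-1}(Y) \cap \tau^{-1}(Y)$ for $Y \subseteq X$.
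A groupoid is \defn{standard Borel} if $X,G$ are standard Borel spaces and the operations are Borel.
It is an \defn{open (quasi-)Polish groupoid} if $X,G$ are (quasi-)Polish spaces, the operations are continuous, and $\sigma$ is open.
A \defn{Borel equivalence} is a Borel functor which has a Borel inverse up to Borel natural isomorphisms.

\begin{definition}
\label{def:main}
A \defn{Borel-overt fiberwise Baire groupoid} is a standard Borel groupoid $(X,G)$ with a $T_0$ Baire topology on each $G_x$, such that:
\begin{enumerate}[label=(\roman*)]
\item for each $g : x \to y$, the map $h \mapsto hg$ is a homeomorphism $G_y \to G_x$;
\item some countable family $\cU$ of Borel subsets of $G$ restricts to an open basis of every $G_x$;
\item $\sigma(U)$ is Borel for every $U \in \cU$.
\end{enumerate}
We call $A \subseteq G$ \defn{$\sigma$-open}, \defn{$\sigma$-meager} or \defn{$\sigma$-comeager} if $A \cap G_x$ is so in $G_x$ for every $x$.
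\end{definition}

When all the $G_x$ are (quasi-)Polish, these are the \defn{Borel-overt fiberwise (quasi-)Polish groupoids} of \cite{Che25}.
In that case the following is the main theorem of \cite{Che25}.

\begin{theorem}[Theorem~\ref{thm:polish}]
\label{intro:polish}
Every Borel-overt fiberwise Baire groupoid $(X,G)$ is Borel equivalent to an open Polish groupoid.
The latter can be taken to be a full subgroupoid $G|Y$, where $\tau^{-1}(Y)$ is $\sigma$-comeager, with a topology that induces the given topologies on its fibers.
\end{theorem}

An earlier theorem of Chen \cite[1.2]{Che19} states that every open Polish groupoid is Borel equivalent to the action groupoid of a Borel action of a Polish group.
Combining the two, exactly as in \cite{Che25}, gives:

\begin{corollary}
\label{intro:action}
Every Borel-overt fiberwise Baire groupoid is Borel equivalent to the action groupoid of a Borel action of a Polish group.
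If the groupoid is an equivalence relation, then it is Borel bireducible with the orbit equivalence relation of a free such action.
\end{corollary}

The action in the second statement is free because equivalences preserve automorphism groups.
This corollary is our only use of \cite{Che19}.

\subsection{Realization on all objects}

Examples in \cite{Che25} show that one cannot always take $Y = X$, even if one settles for a quasi-Polish topology.
This becomes possible for \emph{uniformly componentwise} quasi-Polish groupoids, those in which $(g,h) \mapsto g^{-1}h$ is fiberwise continuous in a uniformly Borel way (Definition~\ref{def:uniform}).

\begin{theorem}[Chen; Theorem~\ref{thm:qpolish}]
\label{intro:qpolish}
Every Borel-overt uniformly componentwise quasi-Polish groupoid has a compatible open quasi-Polish groupoid topology that induces the given topologies on its fibers.
\end{theorem}

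In \cite{Che25} this is the central result, and Theorem~\ref{intro:polish} is deduced from it.
We go in the opposite direction, obtaining $G$ as a quotient by an action of the Polish groupoid $G|Y$.

\subsection{Generic morphisms and objects}

The proof of Theorem~\ref{intro:polish} in \cite{Che25} has three stages.
The first arranges the uniformity condition on a comeager set of objects.
The second is Theorem~\ref{intro:qpolish}, which is proved through a calculus of several sigma-topologies, a quasi-Polish version of Saint Raymond's theorem, and a Baire category version of Sierpi\'nski's theorem.
The third passes to another comeager set, on which a criterion for Polishability, modeled on a paracompactness lemma of Ramsay \cite{Ram90}, can be verified.

Our proof of Theorem~\ref{intro:polish} has none of these intermediate stages.
We fix a countable Boolean algebra $\cA$ of Borel sets that generates a Polish topology on $G$ and is closed under a few operations, among them the Vaught transform $A * B$.
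A morphism is \emph{generic} if it avoids the fiberwise meager sets by which members of $\cA$ differ from their regularizations.
We let $Y$ consist of the objects $y$ such that comeagerly many morphisms into $y$ are generic, and we topologize $G|Y$ by \emph{all} the $\sigma$-open members of $\cA$.

This topology visibly has the right fibers, and Vaught transforms form a basis for it, which makes the operations continuous.
Since $Y$ is zero-dimensional, regularity follows much as it does for topological groups.
The generic morphisms of $G|Y$ form a Polish subspace, and every morphism is a product of two of them, so the classical Sierpi\'nski theorem gives complete metrizability.
Completeness thus comes from the Borel structure, which is why the fibers need only be Baire.

\subsection{Connections with earlier work}

No result of \cite{Che25} is assumed below, but that paper is the closest earlier work and several ingredients come from it.
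The transform $*$ is due to Vaught \cite{Vau}; we use it in the groupoid form of \cite{Lup}, \cite{Che22}, \cite[\S3.5]{Che25}.
The Kuratowski--Ulam argument in Lemma~\ref{lem:generic} is that of Solecki and Srivastava \cite{SS}, which was adapted to groupoids in \cite[\S3.6]{Che25}.
Cutting the preimage of an open set under an iterated product into Borel rectangles, and then applying a Pettis argument, is the technique of \cite[\S\S4.1, 4.3]{Che25}.
For Polish fibers, a remark in \cite[\S4.4]{Che25} sketches how to shorten the third stage above by making Borel sets of objects open on a comeager set.

Countable algebras closed under Vaught transforms go back to \cite[\S5.2]{BK}.
Applying Sierpi\'nski's theorem on the closed support of a comeager filter is the idea behind \cite[2.7.5]{Che22}.
Recovering a group from its generic elements is the theme of Weil's group chunk theorem \cite{Wei}, and Theorem~\ref{intro:polish} may be compared with Ramsay's topologization of measured groupoids \cite{Ram82}.
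The quotient in Section~\ref{sec:qpolish} is the usual imprimitivity groupoid of a principal space; see \cite{MRW}, \cite{Wil}.
What we add is the choice of $Y$ and of its topology at the outset, the direct verification that this choice works, and the resulting reversal of the two theorems.

\section{Topological preliminaries}

\subsection{Classical facts}

We write $\neg A$ for a complement, and $\exists^*$, $\forall^*$ for ``for nonmeagerly many'' and ``for comeagerly many''.
A topology on a standard Borel space is \defn{compatible} if it generates the Borel sets.
Besides the Lusin separation theorem and the Urysohn metrization theorem, we use the following results from \cite{Kec}.

\begin{enumerate}[label=(K\arabic*)]
\item \label{K:algebra}
Countably many Borel subsets of a standard Borel space always lie in a countable Boolean algebra of Borel sets that generates a Polish topology.
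The union of an increasing sequence of Polish topologies generates a Polish topology \cite[13.3, 13.5]{Kec}.

\item \label{K:separating}
Injective Borel maps between standard Borel spaces preserve Borel sets \cite[15.2]{Kec}.
Hence a countable family of Borel sets that separates points generates all Borel sets, and a second-countable $T_0$ topology consisting of Borel sets is compatible.

\item \label{K:novikov}
(Novikov) If a Borel set is the union of countably many coanalytic sets $C_n$, then it is the union of Borel sets $B_n \subseteq C_n$ \cite[28.5]{Kec}.

\item \label{K:ku}
(Kuratowski--Ulam) If $R$ has the Baire property in a product of two second-countable spaces, then $\forall^* a\, \forall^* b\, ((a,b) \in R)$ iff $\forall^* b\, \forall^* a\, ((a,b) \in R)$ \cite[8.41]{Kec}.

\item \label{K:sierpinski}
(Sierpi\'nski) A separable metrizable space that is a continuous open image of a Polish space is Polish \cite[8.19]{Kec}.

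\item \label{K:large}
(Large sections) Let $X,T$ be standard Borel and let $I_x$, $x \in X$, be sigma-ideals on $T$.
Suppose $\{(s,x) \mid R_{s,x} \in I_x\}$ is Borel whenever $S$ is standard Borel and $R \subseteq S \times X \times T$ is Borel.
Then every Borel $R \subseteq X \times T$ with $R_x \notin I_x$ for all $x$ contains the graph of a Borel map $X \to T$ \cite[18.6]{Kec}.
\end{enumerate}

Let $\bS = \{0,1\}$ be the Sierpi\'nski space, in which $\{1\}$ is open and $\{0\}$ is not.
A set is $\PiTwo$ if it is a countable intersection of sets $\neg U \cup V$ with $U,V$ open, and a space is \defn{quasi-Polish} if it is homeomorphic to a $\PiTwo$ subset of $\bS^\bN$.
The following facts \cite{dB}, \cite{Che18} play no part in the construction of the Polish topology.

\begin{enumerate}[label=(Q\arabic*)]
\item \label{Q:basic}
Quasi-Polish spaces are $T_0$, second-countable and Baire, and their dense $\PiTwo$ subsets are comeager.
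They include the Polish spaces and are closed under countable products.
\item \label{Q:subspace}
The quasi-Polish subspaces of a quasi-Polish space are exactly its $\PiTwo$ subsets.
\item \label{Q:image}
A $T_0$ space that is a continuous open image of a quasi-Polish space is quasi-Polish.
\end{enumerate}

\subsection{Borel families of topologies}

From now on, $(X,G)$ and $\cU$ are as in Definition~\ref{def:main}.
By \ref{K:separating}, Borel subsets of $G_x$ and of $G_x^2$ have the Baire property.
We need two classical theorems \cite[28.7, 16.1]{Kec} for the bundle $\sigma : G \to X$ in place of a product.
Their usual proofs apply (cf.\ \cite[\S2.4]{Che22}), and we include them.

Let $f : T \to X$ be a Borel map from a standard Borel space.
Put $G \times_X T := \{(g,t) \mid \sigma(g) = f(t)\}$, let $R \subseteq G \times_X T$ be Borel, and write $R^t := \{g \mid (g,t) \in R\} \subseteq G_{f(t)}$.

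\begin{lemma}[Kunugui--Novikov]
\label{lem:kn}
If every $R^t$ is open in $G_{f(t)}$, then $R = \bigcup_{U \in \cU} (U \times_X T_U)$ for some Borel sets $T_U \subseteq T$.
\end{lemma}
\begin{proof}
The sets $C_U := \{t \mid U \cap G_{f(t)} \subseteq R^t\}$ are coanalytic, and $R = \bigcup_U (U \times_X C_U)$.
By \ref{K:novikov}, $R$ is a union of Borel sets $R_U \subseteq U \times_X C_U$.
By Lusin separation, there is a Borel $T_U \subseteq C_U$ containing the projection of $R_U$ to $T$.
\end{proof}

Taking $T = X$, we see that every Borel $\sigma$-open set has the form $\bigcup_U (U \cap \sigma^{-1}(T_U))$, and so has Borel $\sigma$-image.
We may therefore assume that $\cU$ contains $G$ and is closed under finite intersections.

\begin{lemma}[Montgomery--Novikov]
\label{lem:mn}
The set $\{t \mid R^t \text{ is nonmeager in } G_{f(t)}\}$ is Borel.
\end{lemma}
\begin{proof}
For $U \in \cU$, let $R[U]$ be the set of $t$ such that $R^t \cap U$ is nonmeager in $G_{f(t)}$.
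The class of Borel sets $R$ for which every $R[U]$ is Borel is closed under countable unions.
It contains $V \times_X S$ for $V \in \cU$ and Borel $S \subseteq T$, and is closed under complements, because
\[
(V \times_X S)[U] = S \cap f^{-1}(\sigma(U \cap V)),
\qquad
(\neg R)[U] = \bigcup_{V \in \cU} \bigl( f^{-1}(\sigma(U \cap V)) \setminus R[U \cap V] \bigr).
\]
By \ref{K:separating}, it contains all Borel sets.
\end{proof}

\section{Fiberwise Baire groupoids}
\label{sec:polish}

\subsection{Vaught transforms}

\begin{definition}
For Borel $A,B \subseteq G$, the \defn{regularization} of $A$ and the \defn{Vaught transform} of $A,B$ are
\begin{align*}
A^\circ &:= \bigcup_{U \in \cU} \{g \in U \mid (U \setminus A) \cap G_{\sigma(g)} \text{ is meager in } G_{\sigma(g)}\}, \\
A * B &:= \{g \in G \mid \exists^* h \in G_{\sigma(g)}\, (gh^{-1} \in A \text{ and } h \in B)\}.
\end{align*}
We also put $\widehat A := \{g \in G \mid 1_{\sigma(g)} \in A\}$.
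\end{definition}

These sets are Borel, by Lemma~\ref{lem:mn}.
In each fiber, $A^\circ$ is the union of the open sets in which $A$ is comeager.
So $A^\circ$ is $\sigma$-open, and $A \triangle A^\circ$ is $\sigma$-meager by the Baire property.
Clearly $A * B \subseteq AB$, and $G * B$ is the union of the fibers in which $B$ is nonmeager.
Finally, $g \in A * B$ says that $A^{-1}g \cap B$ is nonmeager in $G_{\sigma(g)}$.
By right translation, this holds iff $A^{-1} \cap Bg^{-1}$ is nonmeager in $G_{\tau(g)}$.
Thus
\begin{equation}
\label{eq:inverse}
(A * B)^{-1} = B^{-1} * A^{-1}.
\end{equation}

\begin{lemma}
\label{lem:open}
If $A$ is $\sigma$-open, then so is $A * B$.
\end{lemma}
\begin{proof}
Let $g \in (A * B) \cap G_x$.
For nonmeagerly many $h \in B \cap G_x$, the open set $Ah \subseteq G_x$ contains $g$, so that $g \in V \cap G_x \subseteq Ah$ for some $V \in \cU$.
Since $\cU$ is countable, a single $V$ serves for nonmeagerly many such $h$.
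Then $g \in V \cap G_x \subseteq A * B$.
\end{proof}

\subsection{Admissible algebras}

\begin{definition}
\label{def:admissible}
A countable Boolean algebra $\cA \supseteq \cU$ of Borel subsets of $G$ is \defn{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item \label{A:polish}
$\cA$ generates a Polish topology on $G$;
\item \label{A:closed}
if $A,B \in \cA$, then $A^{-1}$, $A^\circ$, $\widehat A$ and $A * B$ belong to $\cA$;
\item \label{A:rect}
if $U \in \cA$ is $\sigma$-open and $gh \in U$, then there are $V \in \cU$ and $B \in \cA$ with $g \in V$, $h \in B$ and $VB \subseteq U$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:admissible}
Any countably many Borel subsets of $G$ belong to an admissible algebra.
\end{lemma}
\begin{proof}
If $U$ is Borel and $\sigma$-open, then $\{(g,h) \mid gh \in U\}$ has open sections $Uh^{-1} \subseteq G_{\tau(h)}$.
So Lemma~\ref{lem:kn}, with $f = \tau$, provides countably many Borel sets $B$ witnessing \ref{A:rect} for $U$.
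Using \ref{K:algebra}, choose countable algebras $\cA_0 \subseteq \cA_1 \subseteq \dotsb$ of Borel sets, each generating a Polish topology, such that $\cA_0$ contains $\cU$ and the given sets, and $\cA_{n+1}$ contains the sets that \ref{A:closed} and \ref{A:rect} require for members of $\cA_n$.
Their union is admissible.
\end{proof}

\begin{notation}
\label{not:topologies}
Fix an admissible algebra $\cA$, and let $\cP$ be the Polish topology that it generates.
Let $\cS$ be the family of $\sigma$-open members of $\cA$.
It is a basis for a topology $\cT \subseteq \cP$, which restricts to the given topology on each $G_x$.
Unless we say otherwise, $G$ carries $\cT$, and $X$ carries the topology that makes $\iota$ an embedding.
\end{notation}

For $A \in \cA$, the set $\widehat A = \sigma^{-1}(\iota^{-1}(A))$ is a union of fibers, so it and its complement belong to $\cS$.
Hence the sets $\iota^{-1}(A) = \iota^{-1}(\widehat A)$ form a clopen basis of $X$, and $\sigma$ is continuous.
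As $\cA$ separates points, $X$ is Hausdorff; as the fibers are $T_0$, it follows that $G$ is $T_0$.
The map $\sigma$ is also open, since $\sigma(U) = \iota^{-1}(G * U)$ for $U \in \cS$.

\begin{lemma}
\label{lem:factor}
Let $U \in \cS$.
\begin{enumerate}[label=(\alph*)]
\item If $h \in U$, then $h \in A * B \subseteq U$ for some $A,B \in \cA$.
\item If $gh \in U$, then $g \in V$, $h \in A * B$ and $V(A * B) \subseteq U$ for some $V \in \cU$ and $A,B \in \cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $k \in G_{\sigma(h)}$, apply \ref{A:rect} to $h = (hk^{-1})k$ to get $A,B \in \cA$ with $hk^{-1} \in A$, $k \in B$ and $AB \subseteq U$.
There are only countably many pairs $(A,B)$, so one of them serves for nonmeagerly many $k$.
Then $h \in A * B \subseteq AB \subseteq U$.

(b) For each $k \in G_{\sigma(h)}$, apply \ref{A:rect} twice to $gh = (g(hk^{-1}))k$ to get $V \in \cU$ and $A,B \in \cA$ with $g \in V$, $hk^{-1} \in A$, $k \in B$ and $VAB \subseteq U$.
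Again one triple serves for nonmeagerly many $k$.
\end{proof}

\subsection{Comeager subgroupoids}

\begin{definition}
The sets of \defn{generic morphisms} and \defn{generic objects} are
\[
Z := \bigcap_{A \in \cA} \neg (A \triangle A^\circ),
\qquad
Y := \{y \in X \mid Z^{-1} \cap G_y \text{ is comeager in } G_y\}.
\]
We put $H := G|Y$ and $H_y := H \cap G_y$.
\end{definition}

Both $Z$ and $Y$ are Borel, and $Z$ is $\sigma$-comeager.
Since $\{h \in G_{\sigma(g)} \mid gh^{-1} \in Z\} = Z^{-1}g$, right invariance gives
\begin{equation}
\label{eq:Y}
\tau(g) \in Y \iff \forall^* h \in G_{\sigma(g)}\, (gh^{-1} \in Z).
\end{equation}

\begin{lemma}
\label{lem:generic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\tau^{-1}(Y)$ is $\sigma$-comeager. In particular, $Y$ meets every connected component.
\item For $A,B \in \cA$, the set $(A * B) \cap \tau^{-1}(Y)$ is open in $\tau^{-1}(Y)$.
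\item $\sigma^{-1}(Y)$ is closed, and the subspace $Z \cap H$ is Polish.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $h \in G_x$, the set $\{g \in G_x \mid gh^{-1} \in Z\} = Zh$ is comeager in $G_x$.
By \ref{K:ku}, the right side of \eqref{eq:Y} holds for comeagerly many $g \in G_x$.

(b) The sets $A$ and $A^\circ$ agree on $Z$.
So by \eqref{eq:Y}, $A * B$ agrees on $\tau^{-1}(Y)$ with $A^\circ * B$, which belongs to $\cS$ by Lemma~\ref{lem:open}.

(c) The complement of $\sigma^{-1}(Y)$ is the union of the sets $G * (A \triangle A^\circ)^{-1} \in \cS$, for $A \in \cA$.
So $\sigma^{-1}(Y)$ is closed, and hence $\cP$-closed.
Inversion is a $\cP$-homeomorphism, so $\tau^{-1}(Y)$ is $\cP$-closed too, and so is $Z$ by its definition.
Thus $Z \cap H$ is Polish for $\cP$.
Finally, $\cP$ and $\cT$ agree on $Z$, because $A \cap Z = A^\circ \cap Z$ and $A^\circ \in \cS$ for all $A \in \cA$.
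\end{proof}

\begin{proposition}
\label{prop:groupoid}
Multiplication is continuous on the set of composable pairs $(g,h)$ with $\tau(h) \in Y$, and $(Y,H)$ is a topological groupoid whose source map is open.
\end{proposition}
\begin{proof}
The first claim is Lemma~\ref{lem:factor}(b) together with Lemma~\ref{lem:generic}(b).
By Lemmas~\ref{lem:factor}(a) and~\ref{lem:generic}(b), the sets $(A * B) \cap H$, for $A,B \in \cA$, form a basis of $H$.
So inversion on $H$ is continuous by \eqref{eq:inverse}.
We know that $\iota$ and $\sigma$ are continuous, and $\tau(h) = \sigma(h^{-1})$.
For $U \in \cS$, Lemma~\ref{lem:generic}(a) gives $\sigma(U \cap H) = \sigma(U) \cap Y$, which is open in $Y$.
\end{proof}

\subsection{Polish topologies}

\begin{theorem}
\label{thm:polish}
Let $(X,G)$ be a Borel-overt fiberwise Baire groupoid.
There is a Borel set $Y \subseteq X$, with $\tau^{-1}(Y)$ $\sigma$-comeager, such that:
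\begin{enumerate}[label=(\alph*)]
\item $Y$ and $H = G|Y$ have compatible topologies that make $(Y,H)$ an open Polish groupoid and give each $H_y$ its subspace topology from $G_y$;
\item the inclusion $(Y,H) \to (X,G)$ is a Borel equivalence;
\item if the fibers $G_x$ are quasi-Polish, then $\tau^{-1}(Y) \cap G_x$ is a dense $\PiTwo$ subset of $G_x$ for all $x \in X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $Y$, $H$ and their topologies as above.

(a) The topologies are compatible by \ref{K:separating}, and they have the right fibers.
By Proposition~\ref{prop:groupoid}, it remains to show that $H$ is Polish, for then so is its closed subspace $\iota(Y) = \{h \in H \mid h = 1_{\sigma(h)}\}$.

We first show that $H$ is regular.
Let $h \in U \cap H$ with $U \in \cS$.
By continuity of multiplication, there are $V,W \in \cS$ with $1_{\tau(h)} \in V$, $h \in W$ and $(V \cap H)(W \cap H) \subseteq U$.
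The set $D := \{k \in H \mid 1_{\tau(k)} \in V\}$ is clopen in $H$, since $\iota^{-1}(V)$ is clopen.
So
\[
F := D \setminus (\neg W)^\circ
\]
is closed in $H$.
As the fibers are Baire, $F$ contains the neighborhood $D \cap W$ of $h$.
To see that $F \subseteq U$, let $k \in F$ and $x := \sigma(k)$.
The set $\{w \in H_x \mid kw^{-1} \in V\}$ is open in $H_x$ and contains $k$; write it as $N \cap H_x$ with $N$ open in $G_x$.
Since $k \notin (\neg W)^\circ$, the set $N \cap W$ is nonmeager in $G_x$, so it contains some $w \in H_x$.
Then $k = (kw^{-1})w \in U$.
Thus $H$ is regular, $T_0$ and second-countable, hence metrizable.

Now let $K := Z \cap H$, which is Polish by Lemma~\ref{lem:generic}(c).
The composable pairs form a closed subset $K \times_Y K$ of $K^2$.
We claim that
\begin{equation}
\label{eq:products}
(U \cap K)(V \cap K) = (U * V) \cap H \qquad \text{for all } U,V \in \cS.
\end{equation}
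Let $g \in H_x$.
By \eqref{eq:Y} and Lemma~\ref{lem:generic}(a), comeagerly many $h \in G_x$ satisfy $h \in K$ and $gh^{-1} \in K$.
This gives $\supseteq$.
Conversely, if $g$ belongs to the left side, then $\{h \in H_x \mid gh^{-1} \in U,\ h \in V\}$ is nonempty and open in $H_x$.
Since $H_x$ is comeager in the Baire space $G_x$, this set is nonmeager in $G_x$, and so $g \in U * V$.

By \eqref{eq:products}, the continuous multiplication map $K \times_Y K \to H$ is open, and it is onto (take $U = V = G$).
Hence $H$ is Polish by \ref{K:sierpinski}.

(b) Let $I_x$ consist of the subsets of $G$ that meet $G_x$ in a meager set.
By Lemma~\ref{lem:mn} and \ref{K:large}, there is a Borel choice of $\gamma(x) \in G_x \cap \tau^{-1}(Y)$; redefine it to be $1_x$ for $x \in Y$.
Then $(g : x \to x') \mapsto \gamma(x')\, g\, \gamma(x)^{-1}$ is a Borel functor $G \to H$ that is the identity on $H$.
The family $\gamma$ is a Borel natural isomorphism from the identity of $G$ to this functor followed by the inclusion.

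(c) For $y \in Y$, the set $\tau^{-1}(Y) \cap G_y = H_y$ is closed in $H$, hence Polish, hence $\PiTwo$ in $G_y$ by \ref{Q:subspace}.
It is dense because it is comeager.
Right translation by $\gamma(x)$ carries this over to every $G_x$.
\end{proof}

This completes the proof of Theorem~\ref{intro:polish} and Corollary~\ref{intro:action}.

\section{Componentwise quasi-Polish groupoids}
\label{sec:qpolish}

We now assume that the fibers $G_x$ are quasi-Polish.

\subsection{The fiberwise topology}

By \ref{A:rect}, applied to $g = g1_{\sigma(g)}$, the topology $\cT$ of any admissible algebra has the basis
\begin{equation}
\label{eq:basis}
\{V \cap \widehat B \mid V \in \cU,\ B \in \cA\}.
\end{equation}
The next lemma is therefore a form of the realization theorem for Borel bundles of spaces \cite[2.4.3--4]{Che22}, and involves no multiplication.
We derive it from Saint Raymond's theorem \cite[35.45]{Kec} and the product case \cite[28.7]{Kec} of Lemma~\ref{lem:kn}.
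Together these say: if $C$ is Polish with basis $(O_n)_n$, and $R \subseteq X \times C$ is Borel with $G_\delta$ sections $R_x$, then $R = \bigcap_m \bigcup_n (B_{mn} \times O_n)$ for some Borel sets $B_{mn} \subseteq X$.

\begin{lemma}
\label{lem:bundle}
Any countably many Borel subsets of $G$ belong to an admissible algebra for which $(G,\cT)$ is quasi-Polish.
\end{lemma}
\begin{proof}
Let $e : G \to X \times \bS^{\cU}$ be given by $\sigma$ and the indicator functions of the sets in $\cU$.
It is a Borel injection and a topological embedding on each fiber.
So $e(G)$ is Borel with $\PiTwo$ sections, by \ref{K:separating} and \ref{Q:subspace}.
The indicator function of the nonzero sequences is a continuous open surjection $2^\bN \to \bS$; taking its power gives a continuous open surjection $c : C \to \bS^{\cU}$, where $C := (2^\bN)^{\cU}$.
Then $R := (\mathrm{id}_X \times c)^{-1}(e(G))$ is Borel with $G_\delta$ sections.
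Write it as above, and choose an admissible algebra containing $\iota(X)$, all $\iota(B_{mn})$, and the given sets.

Now $X$ is homeomorphic to $\iota(X)$ with the topology $\cP$, in which $\iota(X)$ is closed.
So $X$ is Polish, and the $B_{mn}$ are open in it.
Hence $R$ is a $G_\delta$ subset of $X \times C$, and its continuous open image $e(G)$ is quasi-Polish by \ref{Q:image}.
By \eqref{eq:basis}, $e$ is a homeomorphism from $(G,\cT)$ onto $e(G)$.
\end{proof}

\subsection{Uniform continuity of differences}

\begin{definition}[{\cite[\S\S3.3, 4.1]{Che25}}]
\label{def:uniform}
A \defn{rectangle} is a set $V \times W \subseteq G^2$ with $V,W$ Borel and $\sigma$-open.
The groupoid is \defn{uniformly componentwise quasi-Polish} if, for every Borel $\sigma$-open $U$, the set of $(g,h)$ with $g^{-1}h \in U$ is the trace of a countable union of rectangles on $\{(g,h) \mid \tau(g) = \tau(h)\}$.

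A Borel set $N \subseteq G$ is \defn{componentwise open} if the set of $(g,h)$ with $gh^{-1} \in N$ is the trace of a countable union of rectangles on $\{(g,h) \mid \sigma(g) = \sigma(h)\}$.
A Borel set $B \subseteq X$ is \defn{componentwise open} if $\tau^{-1}(B)$ is $\sigma$-open.
\end{definition}

\begin{theorem}
\label{thm:qpolish}
Let $(X,G)$ be a Borel-overt uniformly componentwise quasi-Polish groupoid.
Then $X$ and $G$ have compatible topologies that make $(X,G)$ an open quasi-Polish groupoid and induce the given topology on each $G_x$.
All their open sets are componentwise open, and any countably many prescribed Borel componentwise open subsets of $X$ and $G$ can be made open.
\end{theorem}
\begin{proof}
If $B \subseteq X$ is componentwise open, then so is $\tau^{-1}(B)$, as witnessed by the rectangle $\tau^{-1}(B) \times G$; and $B = \iota^{-1}(\tau^{-1}(B))$.
So we need only consider prescribed sets $N \subseteq G$.
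Choose $\cA$ as in Lemma~\ref{lem:bundle}, containing the sides of the rectangles that Definition~\ref{def:uniform} provides for each $U \in \cU$ and each prescribed $N$.
By \eqref{eq:basis} and $\sigma(g^{-1}h) = \sigma(h)$, the map $(g,h) \mapsto g^{-1}h$ is $\cT$-continuous on its domain.

Let $Y,H$ be as in Section~\ref{sec:polish}, and put
\[
P := \sigma^{-1}(Y), \qquad Q := \{(p,q) \in P^2 \mid \sigma(p) = \sigma(q)\}.
\]
The spaces $Y,H,P,Q$ keep the topologies induced by $\cT$ throughout.
By Lemma~\ref{lem:generic}(c), $Q$ is closed in $(G,\cT)^2$, so it is quasi-Polish.
If $q,r \in P$ have the same target, then $q^{-1}r \in H$.
So by Proposition~\ref{prop:groupoid},
\begin{equation}
\label{eq:ternary}
(p,q,r) \mapsto pq^{-1}r \quad \text{is continuous on the subspace of } P^3 \text{ where it is defined.}
\end{equation}
The map $\pi : Q \to G$, $\pi(p,q) := pq^{-1}$, is onto because $Y$ meets every component.
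From now on we give $G$ the quotient topology of $\pi$, and $X$ the topology that makes $\iota$ an embedding into it.
The prescribed sets are then open.
Every open set is Borel, since it and its complement are $\pi$-images of Borel sets.

\emph{$\pi$ is open and $G$ is quasi-Polish.}
The fiber of $\pi$ through $(p,q)$ consists of the pairs $(ph,qh)$ with $h \in H$ and $\tau(h) = \sigma(p)$.
So the saturation of an open set $O \subseteq Q$ is the image of the open set $\{((p,q),h) \mid (ph,qh) \in O\}$ under the projection $Q \times_Y H \to Q$.
This projection is open, being a pullback of the open map $\tau : H \to Y$.
Hence $\pi$ is open.
Moreover, $h \mapsto (ph,qh)$ has the continuous inverse $(p',q') \mapsto q^{-1}q'$.
So each fiber of $\pi$ is homeomorphic to a closed subspace of $H$, and is $\PiTwo$ in $Q$ by \ref{Q:subspace}.
If $g,g' \in G$ have the same neighborhoods, then $\pi^{-1}(g)$ and $\pi^{-1}(g')$ have the same closure, since $\pi$ is open.
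Both are comeager in this closure by \ref{Q:basic}, so they meet, and $g = g'$.
Thus $G$ is $T_0$, and it is quasi-Polish by \ref{Q:image}.

\emph{The operations are continuous.}
The open surjections $\pi$ and $\pi \times \pi$ restrict to quotient maps over all subspaces of their targets.
So inversion and multiplication are continuous, by \eqref{eq:ternary} and
\[
\pi(p,q)^{-1} = \pi(q,p), \qquad \pi(p,q)\,\pi(r,s) = \pi(pq^{-1}r,\, s).
\]
So are $\sigma$ and $\tau$, as $\iota(\sigma(g)) = g^{-1}g$ and $\iota(\tau(g)) = gg^{-1}$.

\emph{$\sigma$ is open and $X$ is quasi-Polish.}
The second projection $\rho : Q \to P$ is a pullback of the open map $\sigma : P \to Y$, so it is open.
For open $O \subseteq G$, we have $\pi^{-1}(\sigma^{-1}(\sigma(O))) = \rho^{-1}(\rho(\pi^{-1}(O)))$.
Hence $\sigma^{-1}(\sigma(O))$ is open, and so is its $\iota$-preimage $\sigma(O)$.
By \ref{Q:image}, $X$ is quasi-Polish.
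Both topologies are compatible by \ref{K:separating}.

\emph{The fibers are unchanged.}
Given $x \in X$, pick $q : y \to x$ with $y \in Y$.
As a subspace of $P$, the fiber $G_y$ has its given topology.
The bijection $p \mapsto pq^{-1} = \pi(p,q)$ from this space to the subspace $G_x \subseteq G$ is continuous.
So is its inverse, whose composite with the quotient map $\pi^{-1}(G_x) \to G_x$ is $(p',q') \mapsto p'q'^{-1}q$.
By right invariance, the subspace topology on $G_x$ is the given one.

In particular, open subsets of $G$ are $\sigma$-open.
So all open subsets of $X$ and $G$ are componentwise open, by second-countability and the continuity of $\tau$ and of $(g,h) \mapsto gh^{-1}$.
\end{proof}

\end{document}
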